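\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bP{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\D{\partial}
\newcommand\tm{{\tilde m}}
\newcommand\fa{\mathfrak{a}}
\newcommand\sa{\mathsf{a}}
\newcommand\cV{\mathcal{V}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\jx{\langle x\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[H\"older estimates for degenerate SPDE]{Continuity and H\"older estimates for degenerate, quasilinear stochastic partial differential equations}
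\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of quasilinear stochastic partial differential equations of porous medium type with gradient noise are continuous up to the boundary at positive times. If the gradient noise degenerates together with the diffusion, we bound the moments of a H\"older norm. The estimates depend neither on the ellipticity constant nor on the initial condition. For uniformly parabolic equations we obtain H\"older continuity with transport noise that is only bounded and measurable.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the pathwise regularity of solutions to
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\left[\D_i\left(a^{ij}_t(x,u)\D_ju+F^i_t(x,u)\right)+F_t(x,u)\right]dt\\
&\quad+\left[\sigma^{ik}_t(x,u)\D_iu+G^k_t(x,u)\right]d\beta^k_t,\qquad u_0=\xi,
\end{aligned}
\end{equation}
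on $Q_T=[0,T]\times Q$. Here $Q\subset\bR^d$ is bounded and open, $u=0$ on $\D Q$, and repeated indices are summed. The equation is parabolic in the sense that
\begin{equation}\label{eq:par}
\left(a^{ij}_t(x,r)-\tfrac12\sigma^{ik}_t(x,r)\sigma^{jk}_t(x,r)\right)y_iy_j\ge K^{-1}(|r|^{\tm}+\theta)|y|^2,\qquad y\in\bR^d.
\end{equation}
We look for estimates that are independent of $\theta>0$, so that they survive in the degenerate limit. The free terms of the drift and of the noise are dominated by functions $V^1$ and $V^2$. We fix $\mu\in[2,\infty]$ with $\mu>(d+2)/2$ and write
$$
\cV=\|V^1\|_{L_\mu(Q_T)}+\|V^2\|_{L_{2\mu}(Q_T)}.
$$

For $\tm>0$ and gradient noise of the form $\D_i(g^{ik}(x,u))$ with $g\in C^2$, Dareiotis and Gess \cite{DG} proved that for each $\alpha>0$ there is a $\tilde\theta>0$ with
\begin{equation}\label{eq:DG}
\E\|u\|^\alpha_{L_\infty((\rho,T)\times Q)}\le N\rho^{-\tilde\theta}\,\E\left(1+\|\xi\|_{L_2}^\alpha+\cV^\alpha\right).
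\end{equation}
We pass from boundedness to continuity and H\"older continuity, remove the initial condition from the right hand side, and determine the rate in $\rho$.

\begin{theorem*}[see Theorems \ref{thm:sup}, \ref{thm:cont} and \ref{thm:holder}]
Let Assumptions \ref{as:1} and \ref{as:2} hold with $\tm>0$, and let $\alpha>0$ and $\tilde\theta>\alpha/\tm$. Every solution of \eqref{eq:main} is almost surely continuous on $(0,T]\times\bar Q$, and for $0<\rho<1\wedge T$
$$
\E\|u\|^\alpha_{L_\infty((\rho,T)\times Q)}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big).
$$
If in addition $|a^{ij}_t(x,r)|\le K(|r|^\tm+\theta)$, then for some $\gamma>0$
\begin{equation}\label{eq:intro}
\E\|u\|^\alpha_{C^\gamma([\rho,T]\times\bar Q)}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big).
\end{equation}
The constants $N$ and $\gamma$, and the modulus of continuity in probability, do not depend on $\theta$ or $\xi$.
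\end{theorem*}

The supremum bound uses only Assumption \ref{as:1}, which is weaker than the hypotheses of \cite{DG}. Assumption \ref{as:2} adds conditions of a kind needed for continuity even without noise: an upper bound on $a^{ij}$, a subcritical flux $F^i$, and an exterior density condition on $Q$. Estimate \eqref{eq:intro} is false for $\tilde\theta\le\alpha/\tm$ (Remark \ref{rem:sharp}).

No smoothness of $a^{ij}$ or $\sigma^{ik}$ is assumed in \eqref{eq:intro}, and Theorem \ref{thm:holder} also covers $\tm=0$. Thus solutions of uniformly parabolic equations with \emph{bounded measurable transport noise} are H\"older continuous, with a deterministic exponent and with moment bounds.

The main example is the stochastic porous medium equation
\begin{equation}\label{eq:pmeintro}
du=\left[\Delta(|u|^{m-1}u)+f\right]dt+\sigma_t\D_iu\circ d\tilde\beta^i_t+\left[\nu^ku+g^k\right]dw^k_t,\qquad m>1.
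\end{equation}
For it we need no hypothesis beyond those under which \cite{DG} proves boundedness.

\begin{theorem*}[see Theorem \ref{thm:pme}]
Let $u$ solve \eqref{eq:pmeintro} with $u_0\in L_2(\Omega;H^{-1})$. Then $u$ is almost surely continuous on $(0,T]\times\bar Q$. For $\alpha>0$, $\tilde\theta>\alpha/(m-1)$ and $Q'\Subset Q$ there are $\gamma>0$ and $N$ such that
$$
\E\|u\|^\alpha_{C^\gamma([\rho,T]\times\bar Q')}\le N\Big(\rho^{-\tilde\theta}+\E\|f\|^\alpha_{L_\mu(Q_T)}+\E\||g|_{l_2}\|^\alpha_{L_{2\mu}(Q_T)}\Big).
$$
If $\sigma=0$, one can take $Q'=Q$.
\end{theorem*}

The exponent $\gamma$ is not explicit, and in the moment bounds it depends on $\alpha$ and $\tilde\theta$. For $\sigma\ne0$ we do not claim a H\"older estimate at the boundary.

We now place these results in the literature. Continuity for porous medium equations with linear multiplicative noise was obtained in \cite{BR,Gess} by a transformation to a PDE with random coefficients. In that setting \cite{Gess} also gives supremum bounds independent of the initial condition; such bounds in $L_{m+1}$, for nonlinear noise, are in \cite{DGT}. Optimal Sobolev regularity is proved in \cite{BGW}, and localized energy estimates for conservative noise, similar to Lemma \ref{lem:energy}, are used in \cite{GSU} to study the support. We know of no earlier continuity result for \eqref{eq:pmeintro} in general dimension, even for additive noise.

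For uniformly parabolic equations without gradient noise, H\"older continuity is proved in \cite{DMH,HWW}. For bounded measurable gradient noise, Dareiotis and Gerencs\'er proved boundedness \cite{DGe1}, and then a weak Harnack inequality and almost sure continuity at each fixed point \cite{DGe2}. For smooth gradient noise, Gerencs\'er \cite{Ger} proved H\"older continuity at the boundary. Agresti, Sauerbrey and Veraar \cite{ASV} obtained H\"older continuity on the torus for measurable $a^{ij}$ and $\sigma^{ik}\in C^{3+\delta}$, with a random exponent. They list three open problems \cite[Section 1.2]{ASV}: rough transport noise, a uniform exponent, and moment bounds. Theorem \ref{thm:holder} answers all three for the Dirichlet problem at positive times; see also Remarks \ref{rem:local} and \ref{rem:zero}.

At a single scale, the oscillation of $u$ decreases only with probability close to one. To treat all points at once, the probability that it stays large down to scale $h$ must be smaller than a high power of $h$. We measure the oscillation at a \emph{fixed time} by a weighted $L_p$-distance to the constants. This gives an adapted sequence indexed by the scales. The constant in the weighted $L_p$-estimate does not depend on $p$ (Lemma \ref{lem:Lp}), so for large $p$ an unsuccessful step costs little, and a suitable moment of the sequence contracts by any prescribed power of the scale ratio (Lemma \ref{lem:scales}). The single-scale tools are adaptations of known ones. These are the De Giorgi iteration in probability of \cite{DGe2,HWW}, and DiBenedetto's intrinsic scaling, two alternatives and logarithmic estimate \cite{DiB}. Carrying a tail through the iteration is an idea from nonlocal equations \cite{Sil}.

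\subsection{Notation}
We work on a probability space with a complete, right-continuous filtration $(\mathcal F_t)_{t\le T}$ and independent Wiener processes $\beta^k$. Functions on $Q$ are extended by zero. We write $B_s(x)$ for open balls, $B_s=B_s(0)$, $C_h(t,x)=(t-h,t)\times B_h(x)$ and $\jx=(1+|x|^2)^{1/2}$. Oscillations are essential ones, and the $C^\gamma$-norm is the supremum norm plus the H\"older seminorm in $(t,x)$. An integral without a domain is taken in $x$. Since $Q_T$ is bounded, we may and do assume $\mu<\infty$, and we put $\mu'=\mu/(\mu-1)$.

By \emph{the structure} we mean $d,K,\tm,\mu,T,Q$. Constants $N$ depend on the structure and on the parameters indicated, but never on $\theta$, $\xi$ or $\rho$. An inequality between stochastic differentials is meant after integration over any subinterval, and $M$ denotes a continuous local martingale that may change from line to line.

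Section 2 contains the estimates for $\theta>0$. In Section 3 they are transferred to the porous medium equation. An integration by parts formula is proved in the appendix.

\section{Non-Degenerate Quasilinear SPDE}
Fix $K\ge1$, $\tm\ge0$ and $\theta\in(0,1]$, and set $\fa(r)=|r|^\tm+\theta$. We call a function of $(\omega,t,x,r)$ \emph{regular} if, for each $(\omega,t)$, it and its $x$-gradient are continuous on $\bar Q\times\bR$. The inequalities in the following assumptions hold for all $(\omega,t,x,r)$.

\begin{assumption}\label{as:1}
\leavevmode
\begin{enumerate}[(i)]
\item The real-valued $a^{ij},F^i,F$ and the $l_2$-valued $\sigma^i,G$ are jointly measurable, predictable in $(\omega,t)$, and \eqref{eq:par} holds. The initial condition is $\mathcal F_0$-measurable with values in $L_2(Q)$.
\item There are predictable $V^1,V^2\ge0$ with $\cV<\infty$ almost surely and
$$
|F|+|F^i|\le V^1+K|r|,\qquad |G|_{l_2}\le V^2+K|r|.
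$$
\item There are regular $\bar F^i$ with $|\bar F^i|+|\D_j\bar F^j|\le V^1+K|r|$ and
$$
|F^i-\sigma^{ik}G^k-\bar F^i|\le\fa(r)^{1/2}(V^2+K|r|).
$$
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:2}
\leavevmode
\begin{enumerate}[(i)]
\item $|F^i|+|\bar F^i|\le V^2+K|r|$.
\item There are regular $\bar a^{ij}$ with
$$
|a^{ij}-\bar a^{ij}|\le K\fa(r),\qquad|\bar a^{ij}|+|\D_l\bar a^{il}|\le K(1+|r|^\tm).
$$
\item $|B_s(x)\setminus Q|\ge s^d/K$ for all $x\in\D Q$ and $s>0$.
\end{enumerate}
We put $\varkappa=0$ if $\bar a\equiv0$, and $\varkappa=1$ otherwise.
\end{assumption}

\begin{remark}
The equation in \cite{DG} has $\sigma^{ik}=\D_rg^{ik}$, and $G^k+\D_jg^{jk}$ in place of $G^k$. Assumption 2.1 there (with the derivative bounds on $g$ read as covering mixed derivatives, as in the proofs there) implies Assumption \ref{as:1}: take $\bar F^i=F^i-\sigma^{ik}G^k$ and replace $V^1$ by $N(1+V^1+V^2)$. The matrix $\bar a$ accommodates an It\^o--Stratonovich correction that does not vanish at $r=0$. If $\tm=0$, $a$ is bounded and $|F^i|\le V^2+K|r|$, one can take $\bar a=0$ and $\bar F=0$ after multiplying $K$ and $V^2$ by a constant. No regularity of the coefficients is then required.
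\end{remark}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:main} is a continuous adapted $L_2(Q)$-valued process $u$ such that, almost surely, $u\in L_2(0,T;H^1_0(Q))$, $a^{ij}(u)\D_ju\in L_2(Q_T)$, and \eqref{eq:main} holds in integrated form in $H^{-1}(Q)$.
\end{definition}

In the rest of this section, Assumption \ref{as:1} is in force and $u$ is a solution. By \eqref{eq:par}, the functions $\fa(u)|\nabla u|$ and $|\sigma^i(u)\D_iu|_{l_2}$ belong to $L_2(Q_T)$ almost surely.

For $f\in H^1(\bR^d)$ we have the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|^2_{L_{2\mu'}}\le N\|\nabla f\|_{L_2}^{d/\mu}\|f\|_{L_2}^{2-d/\mu}.
\end{equation}
Since $2\mu/(2\mu-d)\le\mu$, the inequalities of H\"older and Young give, for all $\delta>0$,
\begin{equation}\label{eq:pot}
\int Uf^2\le\delta\|\nabla f\|_{L_2}^2+N\big(1+\delta^{-d/2}\|U\|^\mu_{L_\mu}\big)\|f\|_{L_2}^2 .
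\end{equation}

\subsection{Boundedness}
We start with a form of Lenglart's inequality \cite{Len}.

\begin{lemma}\label{lem:max}
Let $\tau'\le\tau$ be bounded stopping times, $Y\ge0$ a continuous adapted process, and $\cD,k,H\ge0$ progressively measurable and integrable in time. Suppose that $\int_{\tau'}^\tau k\,dt\le k_0$ for a constant $k_0$, and that
$$
dY+\cD\,dt\le(kY+H)\,dt+dM\quad\text{on }[\tau',\tau].
$$
Then for all $\Lambda,y>0$
$$
\bP\Big(\sup_{[\tau',\tau]}Y+\int_{\tau'}^\tau\cD\,dt\ge\Lambda,\ \ Y_{\tau'}+\int_{\tau'}^\tau H\,dt\le y\Big)\le\frac{2e^{k_0}y}{\Lambda}.
$$
\end{lemma}
\begin{proof}
Restrict to $\{Y_{\tau'}\le y\}$ and stop when $Y_{\tau'}+\int_{\tau'}^tH\,ds$ exceeds $y$. Multiplication by $\exp(-\int_{\tau'}^tk\,ds)$ shows that $e^{-k_0}(Y_t+\int_{\tau'}^t\cD\,ds)$ is dominated by a local martingale starting from $y$. This local martingale is nonnegative, so it reaches a level $l$ with probability at most $y/l$.
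\end{proof}

An \emph{entropy} is a function $\eta=\psi^2\in C^1(\bR)$ with bounded $\eta''$, where $\psi\ge0$ is convex, has a zero, and is $C^2$ off a finite set. On that set we define $\eta''$ as its lower limit. Then $\eta''\ge2|\psi'|^2$ off the finite set, and everywhere
\begin{equation}\label{eq:entropy}
|\eta'|^2\le2\eta\eta''.
\end{equation}
For $\zeta\in C^2(\bR^d)$ we write $[\zeta]=|\nabla\zeta|^2+|\zeta||\nabla^2\zeta|$. The equation will be used only through the next lemma.

\begin{lemma}\label{lem:energy}
Let $\eta$ be an entropy with $\eta(r_*)=0$, and let $\zeta\in C^2(\bR^d)$. Suppose that $r_*=0$ or $\zeta\in C^2_c(Q)$, and that $\zeta\equiv1$ or Assumption \ref{as:2} holds. Then
\begin{equation}\label{eq:energy}
d\int_Q\eta(u)\zeta^2+\frac1{2K}\int_Q\fa(u)\eta''(u)|\nabla u|^2\zeta^2\,dt\le N\int_Q\mathcal R\,dt+dM,
\end{equation}
where $N$ depends only on the structure, $\bar u=1+|u|+|r_*|$, and
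\begin{align*}
\mathcal R={}&\fa(u)\eta(u)|\nabla\zeta|^2+\varkappa\bar u^{\tm}\eta(u)\big([\zeta]+|\zeta||\nabla\zeta|\big)+(V^2+\bar u)|\eta'(u)||\zeta||\nabla\zeta|\\
&+\big((V^1+\bar u)|\eta'(u)|+(V^2+\bar u)^2\eta''(u)\big)\zeta^2 .
\end{align*}
\end{lemma}
\begin{proof}
Take continuous $0\le\eta_n''\uparrow\eta''$ and $\eta_n(r_*)=\eta_n'(r_*)=0$, so that $\eta_n\le\eta$ and $|\eta_n'|\le|\eta'|$. Put $\phi=\zeta^2$. Since $\eta_n'(u)\phi\in H^1_0(Q)$, It\^o's formula \cite[Theorem 3.1]{K1} applies to $\int\eta_n(u)\phi$. The drift is the integral of
\begin{align*}
&-\eta_n''(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk})\D_iu\D_ju\,\phi-\eta_n''(F^i-\sigma^{ik}G^k)\D_iu\,\phi-\eta_n'a^{ij}\D_ju\D_i\phi\\
&-\eta_n'F^i\D_i\phi+\eta_n'F\phi+\tfrac12\eta_n''|G|_{l_2}^2\phi .
\end{align*}
The first term is at most $-K^{-1}\fa\eta_n''|\nabla u|^2\phi$, and the last three are at most $N\mathcal R$. By Lemma \ref{lem:app},
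\begin{align*}
-\int\eta_n''(u)\bar F^i\D_iu\,\phi&=\int\!\!\int_{r_*}^u\eta_n''(r)\,\D_i\big(\bar F^i(x,r)\phi\big)\,dr\,dx,\\
-\int\eta_n'(u)\bar a^{ij}\D_ju\D_i\phi&=\int\!\!\int_{r_*}^u\eta_n'(r)\,\D_j\big(\bar a^{ij}(x,r)\D_i\phi\big)\,dr\,dx,
\end{align*}
and both right hand sides are at most $N\int\mathcal R$. Here $\mathcal R$ is integrable, because $\fa(u)|\nabla u|^2\in L_1(Q_T)$ and hence $u\in L_{2+\tm}(Q_T)$. What is left of the second and third terms is bounded by
$$
N\big(\fa^{1/2}(V^2+\bar u)\eta''\zeta^2+\fa|\eta'||\zeta||\nabla\zeta|\big)|\nabla u|\le\frac1{2K}\fa\eta''|\nabla u|^2\zeta^2+N\mathcal R,
$$
where we used \eqref{eq:entropy}. Now let $n\to\infty$, using dominated convergence for the Lebesgue and the stochastic integrals.
\end{proof}

Fix $\mu_0\in((d+2)/2,\mu)$ and set $\kappa=\frac2{d+2}-\frac1{\mu_0}\in(0,1)$. The following is a variant of \cite[Theorem 2.1]{DGe2}.

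\begin{lemma}\label{lem:DG}
Let $0\le s<s'<1$ and $L\ge1/(s'-s)$, and let $\tau\le1$ be a stopping time. Let $v$ be adapted, with paths in $C([0,\tau];L_2(B_2))\cap L_2(0,\tau;H^1(B_2))$, and let $H\ge v_+^2$ be progressively measurable and integrable in $(t,x)$. Suppose that on $[0,\tau]$
\begin{equation}\label{eq:DGhyp}
d\int(v-l)_+^2\zeta^2+\frac1L\int I_{l<v<1}|\nabla v|^2\zeta^2\,dt\le\int I_{v>l}H(\zeta^2+[\zeta])\,dt+dM
\end{equation}
for all $l\in[0,1)$ and all $\zeta\in C_c^2(B_2)$ with $\zeta=1$ on $B_1$. For $\nu>0$ let $\Omega'$ be the event on which
$$
\tau=1,\qquad\|H\|_{L_{\mu_0}((s,1)\times B_2)}\le L,\qquad|\{v>0\}\cap((s,1)\times B_2)|\le\nu.
$$
Then, with $N=N(d,\mu_0)$,
$$
\bP\Big(\Omega'\cap\Big\{\esssup_{(s',1)\times B_1}v>1\Big\}\Big)\le NL^3\nu^\kappa .
$$
\end{lemma}
\begin{proof}
Put $l_n=1-2^{-n}$, $t_n=s'-2^{-n}(s'-s)$, $\nu_n=32^{-n/\kappa}\nu$ and
$$
m_n=|\{v>l_n\}\cap((t_n,1)\times B_{1+2^{-n}})|.
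$$
Let $\varphi_n$ increase from $0$ at $t_n$ to $1$ at $t_{n+1}$, with $\varphi_n'\le N2^nL$. Let $\zeta_n\in C_c^2(B_{1+2^{-n}})$ equal $1$ on $B_{1+2^{-n-1}}$, with $0\le\zeta_n\le1$ and $[\zeta_n]\le N4^n$. Apply \eqref{eq:DGhyp} to $Y=\varphi_n\int(v-l_n)_+^2\zeta_n^2$. On $\Omega'\cap\{m_n\le\nu_n\}$ the drift on the right hand side, including the term with $\varphi_n'$, has time integral at most $N4^nL^2\nu_n^{1-1/\mu_0}$.

Let $\pi>0$. By Lemma \ref{lem:max}, after removing from this event a set of probability at most $2^{-n-1}\pi$, the function $f=\varphi_n^{1/2}\zeta_n(v\wedge1-l_n)_+$ satisfies
$$
\mathcal E:=\sup_{t\le1}\|f\|_{L_2}^2+\int_0^1\|\nabla f\|_{L_2}^2\,dt\le N8^nL^3\pi^{-1}\nu_n^{1-1/\mu_0}.
$$
We have $\int_0^1\!\int f^{2+4/d}\le N\mathcal E^{1+2/d}$ by \cite[Proposition I.3.1]{DiB}, and $f\ge2^{-n-1}$ on the set measured by $m_{n+1}$. Hence
$$
m_{n+1}\le\big(N32^nL^3\pi^{-1}\nu_n^\kappa\big)^{1+2/d}\nu_n=\big(NL^3\pi^{-1}\nu^\kappa\big)^{1+2/d}\nu_n.
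$$
This is at most $\nu_{n+1}$ if $\pi=N'L^3\nu^\kappa$ with $N'$ large. Thus $m_n\to0$ on $\Omega'$, outside a set of probability at most $\pi$.
\end{proof}

From now on $0<\rho<1\wedge T$. Put $\varsigma=\tm d/(4\mu)$ and
$$
Z=\begin{cases}2+\rho^{-1/\tm}+\cV^{1/(1+\varsigma)}&\text{if }\tm>0,\\
2+\rho^{-1}+\cV+\|\xi\|_{L_p}&\text{if }\tm=0,\end{cases}
$$
with $p$ from the next lemma.

\begin{lemma}\label{lem:sup}
For $q\ge1$ and $\iota\in(0,1)$ there are $p$ and $N$, depending only on $q,\iota$ and the structure, such that for all $\Lambda\ge2$
$$
\bP\big(\|u\|_{L_\infty((\rho/2,T)\times Q)}>2\Lambda^{1+\iota},\ Z\le\Lambda\big)\le N\Lambda^{-q}.
$$
\end{lemma}
\begin{proof}
We may assume that $\{Z\le\Lambda\}$ is not empty.

\emph{Step 1:} Let $p\ge2$ and $n\ge2\Lambda$. Let $\psi_n(r)=(|r|-\Lambda)_+^{p/2}$ for $|r|\le n$, continued by its tangent lines. The entropy $\eta=\psi_n^2$ satisfies
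$$
(|r|+\Lambda)|\eta'|+(|r|+\Lambda)^2\eta''\le N(\eta+\Lambda^p),
$$
with $N=N(p)$. For $\zeta\equiv1$ and $f=\psi_n(u)$ we therefore have
$$
\mathcal R\le NU(f^2+\Lambda^p),\qquad U=\big(1+V^1/\Lambda+(V^2/\Lambda)^2\big)I_Q .
$$
Also $\fa(u)\eta''(u)|\nabla u|^2\ge(\Lambda^\tm+f^{2\tm/p})|\nabla f|^2$. Let $\tau\le T$ be the first time at which $\|V^1\|_{L_\mu(Q_t)}+\|V^2\|_{L_{2\mu}(Q_t)}$ exceeds $\Lambda^{1+\varsigma}$. Then $\tau=T$ on $\{Z\le\Lambda\}$, and $\|U\|^\mu_{L_\mu(Q_\tau)}\le N\Lambda^{2\varsigma\mu}=N\Lambda^{\tm d/2}$. We use \eqref{eq:pot} with $\delta$ a small multiple of $\Lambda^\tm$, and Poincar\'e's inequality for $f^{1+\tm/p}$. For $Y=\int f^2$ this gives, on $[0,\tau]$,
\begin{equation}\label{eq:ode}
dY+N^{-1}\big(Y^{1+\tm/p}+\|\nabla f\|^2_{L_2}\big)dt\le(kY+H)\,dt+dM,
\end{equation}
with $\int_0^\tau k\,dt\le N$ and $\int_0^\tau H\,dt\le N\Lambda^{p+2\varsigma}$.

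If $\tm=0$, then $Y_0\le\Lambda^p$ on $\{Z\le\Lambda\}$, and we put $\varphi=1$. If $\tm>0$, we put $\varphi_t=(1\wedge4t/\rho)^{1+p/\tm}$. Then $\varphi_0=0$, and by Young's inequality
$$
\varphi'Y-N^{-1}\varphi Y^{1+\tm/p}\le N\rho^{-1-p/\tm}I_{t\le\rho},
$$
whose time integral is at most $N\Lambda^p$. In both cases we apply Lemma \ref{lem:max} to $\varphi Y$ and let $n\to\infty$:
$$
\bP\Big(\sup_{t\ge\rho/4}\int(|u_t|-\Lambda)_+^p>\Lambda^{p+2\varsigma+q},\ Z\le\Lambda\Big)\le N\Lambda^{-q}.
$$
So for $p\ge2(2\varsigma+q)/\iota$, on $\{Z\le\Lambda\}$ and outside a set of probability $N\Lambda^{-q}$,
\begin{equation}\label{eq:Lpbound}
\sup_{t\ge\rho/4}\|u_t\|_{L_p}\le N\Lambda^{1+\iota/2}.
\end{equation}

\emph{Step 2:} Change variables affinely so that $[\rho/4,T]$ becomes $[0,1]$ and $Q\subset B_1$. Let $s=0$ and let $s'$ be the image of $\rho/2$. By \eqref{eq:energy} with $\zeta\equiv1$, the functions $v=\pm\Lambda^{-1-\iota}u-1$ satisfy \eqref{eq:DGhyp} with $H=N((V^1+\bar u)\bar u+(V^2+\bar u)^2)$. For large $p$, the bounds $Z\le\Lambda$ and \eqref{eq:Lpbound} imply the conditions defining $\Omega'$ with $L=N\Lambda^{4+2\varsigma+\tm}$ and $\nu=N\Lambda^{-\iota p/2}$. Increasing $p$, we get $L^3\nu^\kappa\le N\Lambda^{-q}$, and Lemma \ref{lem:DG} concludes the proof.
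\end{proof}

We will twice use the following fact, obtained by integration in $\Lambda$. If $\Xi\ge0$, $e>0$, $q>\alpha e$ and $\bP(\Xi>N\Lambda^e,Z\le\Lambda)\le N\Lambda^{-q}$ for all $\Lambda\ge2$, then
\begin{equation}\label{eq:moments}
\E\,\Xi^\alpha\le N'\,\E Z^{\alpha e}.
\end{equation}

\begin{theorem}\label{thm:sup}
Let Assumption \ref{as:1} hold with $\tm>0$, and let $\alpha>0$ and $\tilde\theta>\alpha/\tm$. Then
$$
\E\|u\|^\alpha_{L_\infty((\rho,T)\times Q)}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big),
$$
where $N$ depends only on $\alpha,\tilde\theta$ and the structure.
\end{theorem}
\begin{proof}
Use Lemma \ref{lem:sup} and \eqref{eq:moments} with $e=1+\iota\le(1+\varsigma)\wedge(\tm\tilde\theta/\alpha)$.
\end{proof}

\subsection{Estimates at a single scale}
Fix $K_1\ge1$ and $A>d$, and let $w=c_A\jx^{-A}$ have integral one. In this subsection constants may depend on $K_1$ and $A$. It is essential that they do not depend on the parameters $p\ge2$ and $\eps\in(0,1/2]$ of the following class, which will contain the rescalings of $u$.

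\begin{definition}
Let $\tau\le1$ be a stopping time. Let $z$ be adapted and bounded by a constant, with paths in $C([0,\tau];L_{2,\mathrm{loc}}(\bR^d))\cap L_2(0,\tau;H^1_{\mathrm{loc}}(\bR^d))$. We write $(z,\tau)\in\cS(p,\eps)$ if there are constants $z_*\in\bR$, $\vartheta\in[0,1]$, $R\in[1,\infty]$ and a progressively measurable $W\ge0$ such that
\begin{equation}\label{eq:small}
\|W\|_{L_\mu((0,\tau)\times\bR^d)}\le(\eps/p)^{\tm+2},\qquad\sup_{t\le\tau}\int_{|x|\ge R}(1\vee|z_t|)^{p+\tm}w\le\eps^p,
\end{equation}
and such that, with $\sa(y)=(1-\vartheta)\big(|y-z_*|/(1+|z_*|)\big)^\tm+\vartheta$, on $[0,\tau]$
\begin{equation}\label{eq:S}
\begin{aligned}
&d\int\eta(z)\zeta^2+K_1^{-1}\int\sa(z)\eta''(z)|\nabla z|^2\zeta^2\,dt\\
&\le K_1\int\Big(\eta(z)\big(\zeta^2+(1+\sa(z))[\zeta]\big)+W\big(|\eta'(z)|+\eta''(z)\big)\zeta^2\Big)dt+dM
\end{aligned}
\end{equation}
in one of the following two senses.
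\begin{enumerate}[(i)]
\item \emph{Interior type:} $R<\infty$, and \eqref{eq:S} holds for all $\zeta\in C^2_c(B_{2R})$ and all entropies with a zero in $[-1,1]$.
\item \emph{Boundary type:} $R=\infty$, $z_*=0$, and \eqref{eq:S} holds for all $\zeta\in C^2(\bR^d)$ and all entropies with $\eta(0)=0$. Moreover, $z$ vanishes outside a fixed bounded set and on a fixed subset of $B_2$ of measure at least $1/K$.
\end{enumerate}
\end{definition}

The class is preserved if $z$ is replaced by $-z$, or $\tau$ by a smaller stopping time. Note that $\sa(y)\le(1\vee|y|)^\tm$. We put
$$
X_t=\int|z_t|^pw .
$$
Let $\zeta_R=\chi(\cdot/R)w^{1/2}$, where $\chi\in C^\infty_c(B_2)$ is fixed, $0\le\chi\le1$, and $\chi=1$ on $B_1$. For $R=\infty$ this means $\zeta_R=w^{1/2}$. Then
\begin{equation}\label{eq:zeta}
[\zeta_R]\le N\jx^{-2}\zeta_R^2+NwI_{|x|\ge R}.
\end{equation}
We write $o(1)$ for a deterministic bound that tends to zero as $p\to\infty$, uniformly in $\eps$ and in $(z,\tau)$. For $p\ge j\ge1$ and $\iota>0$ we have $(|y|-1)_+^j\le\iota^j+(1+\iota)^{j-p}|y|^p$. Hence, for each fixed $j$,
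\begin{equation}\label{eq:excess}
X_t\le p\quad\Longrightarrow\quad\int(|z_t|-1)_+^jw\le o(1).
\end{equation}
Finally, let $v=(\pm z-y_0)/\delta$, where $\delta>0$, and suppose that the entropy corresponding to $v_+^2$ is allowed in \eqref{eq:S}. If $\sa(z)\ge13^{-\tm}$ on $\{0<v<1\}$, then \eqref{eq:DGhyp} holds for all $L\ge13^\tm K_1$, with
\begin{equation}\label{eq:H}
H=2K_1\big((2+\sa(z))v_+^2+W(\delta^{-1}v_++\delta^{-2})\big).
\end{equation}

\begin{lemma}\label{lem:Lp}
There are $p_0$ and $N$ with the following property. If $p\ge p_0$, $(z,\tau)\in\cS(p,\eps)$, and $X_0\le X_*$ for a constant $X_*\le1$, then for $0<\Lambda\le p$
\begin{gather}
\bP\Big(\sup_{t\le\tau}X_t\ge\Lambda\Big)\le N(X_*+\eps^p)/\Lambda,\label{eq:persist}\\
\bP\Big(\tau=1,\ \sup_{t\le1}X_t<\Lambda,\ \|z\|_{L_\infty((1/2,1)\times B_1)}>5\Big)\le N(2^{-p}\Lambda)^\kappa.\label{eq:five}
\end{gather}
\end{lemma}
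\begin{proof}
Stopping when $X$ reaches $p$, we may assume that $X\le p$ on $[0,\tau]$.

\emph{Step 1:} Let $\psi(y)=|y|^{p/2}$ and
$$
\Gamma(y)=\int_0^y\sa^{1/2}\psi'\,dr,\qquad\Gamma_0(y)=\int_0^y(\sa\wedge1)^{1/2}\psi'\,dr .
$$
Then $0\le\Gamma_0\le\psi$ and $\Gamma^2\le(1\vee|y|)^\tm\psi^2$. We claim that
\begin{equation}\label{eq:Gamma}
\sa\psi^2\le N\Gamma^2\ \text{ on }\bR,\qquad\psi^2\le N(p/\eps)^\tm\Gamma_0^2\ \text{ on }\{|y|\ge\eps\}.
\end{equation}
Let $y\ne0$ and let $\mathcal I$ be the interval between $(1-1/p)y$ and $y$. On $\mathcal I$ we have $|\psi'|\ge\psi(y)/(4|\mathcal I|)$. The number $m=\max_{\mathcal I}|\cdot-z_*|$ is at least $|\mathcal I|/2$ and is attained at an endpoint. On the quarter of $\mathcal I$ next to this endpoint, $|\cdot-z_*|\ge m/2$, so $\sa\ge2^{-\tm}\max_{\mathcal I}\sa$ there. Therefore
$$
N\Gamma^2(y)\ge\psi^2(y)\max_{\mathcal I}\sa,\qquad N\Gamma_0^2(y)\ge\psi^2(y)\big(1\wedge\max_{\mathcal I}\sa\big).
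$$
For $|y|\ge\eps$ we have $m/(1+|z_*|)\ge m/(1+|y|+m)\ge\eps/(4p)$, and \eqref{eq:Gamma} follows.

\emph{Step 2:} Since $z$ is bounded, \eqref{eq:S} applies to $\eta=\psi^2$ and $\zeta=\zeta_R$. Put
$$
Y=\eps^p+\int|z|^p\zeta^2,\qquad\cD=\int|\nabla(\Gamma(z))|^2\zeta^2,\qquad g=\jx^{-1}\Gamma(z)\zeta .
$$
By \eqref{eq:small}, $X\le Y\le X+\eps^p$. The second term in \eqref{eq:S} is at least $K_1^{-1}\cD\,dt$. From \eqref{eq:small}, \eqref{eq:zeta} and \eqref{eq:Gamma},
\begin{equation}\label{eq:cutoff}
\int(1+\sa(z))\eta(z)[\zeta]\le N(Y+\|g\|_{L_2}^2),\qquad\|g\|_{H^1}^2\le N(\cD+Y+\|g\|_{L_2}^2).
\end{equation}
The set $\mathcal O=\{x:|z|>2\jx^{A/p}\}$ has measure at most $N2^{-p}X\le Np2^{-p}$. Outside it, $g^2\le2^\tm|z|^p\zeta^2$, provided $p\ge A\tm$. So by \eqref{eq:GN},
$$
\|g\|_{L_2}^2\le NY+|\mathcal O|^{1/\mu}\|g\|^2_{L_{2\mu'}}\le NY+o(1)(\cD+Y+\|g\|_{L_2}^2).
$$
For large $p$ we conclude that
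\begin{equation}\label{eq:g}
\|g\|_{L_2}^2\le NY+o(1)\cD.
\end{equation}

Next let $f=(\Gamma_0(z)+\eps^{p/2})\zeta$ and $U=(p/\eps)^{\tm+2}W$. Then $\|f\|_{L_2}^2\le2Y$ and $\|\nabla f\|_{L_2}^2\le N(\cD+Y)$. Since $|\eta'|+\eta''\le2(p/\eps)^2(|y|\vee\eps)^p$, we get from \eqref{eq:Gamma} and \eqref{eq:pot}, for any $\delta>0$,
$$
\int W(|\eta'(z)|+\eta''(z))\zeta^2\le N\int Uf^2\le\delta\cD+N(\delta)(1+\|U_t\|_{L_\mu}^\mu)Y .
$$
Combining this with \eqref{eq:cutoff} and \eqref{eq:g}, and absorbing $\cD$, we arrive at
$$
dY\le N(1+\|U_t\|_{L_\mu}^\mu)Y\,dt+dM .
$$
By \eqref{eq:small}, $\int_0^\tau\|U_t\|_{L_\mu}^\mu dt\le1$. Lemma \ref{lem:max} gives \eqref{eq:persist}.

\emph{Step 3:} For some $y_0\in\{2,4\}$, the interval $[y_0,y_0+1]$ has distance at least $1/2$ from $z_*$, and so $\sa\ge13^{-\tm}$ on it. For $v=z-y_0$, the function \eqref{eq:H} has norm at most $N$ in $L_{\mu_0}((0,\tau)\times B_2)$, by \eqref{eq:small}, \eqref{eq:excess} and $\mu_0<\mu$. Also $|\{v_t>0\}\cap B_2|\le N2^{-p}X_t$. Lemma \ref{lem:DG}, and the same argument for $-z$, give \eqref{eq:five}.
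\end{proof}

\begin{lemma}\label{lem:osc}
For each $\pi\in(0,1)$ there are $\delta\in(0,1/4)$ and $p_1$ with the following property. Let $p\ge p_1$, $(z,\tau)\in\cS(p,\eps)$ and $X_0\le1$. Then on $\{\tau=1\}$, outside an event of probability at most $10\pi$, at least one of the bounds
\begin{equation}\label{eq:alt}
-5\le z_1\le1-\delta\ \text{ a.e. on }B_1,\qquad-1+\delta\le z_1\le5\ \text{ a.e. on }B_1
\end{equation}
holds. For the boundary type, both hold.
\end{lemma}
\begin{proof}
We will choose $\nu$, $\iota$, $\ell$ and $p_1$, in this order; $N$ is independent of them and of $\pi$. Bounds on a cylinder pass to its final time by continuity in $L_{2,\mathrm{loc}}$. By Lemma \ref{lem:Lp} with $\Lambda=p$, at a cost $\pi$ in probability we may assume that $X\le p$ on $[0,\tau]$ and that $|z_1|\le5$ on $B_1$ when $\tau=1$. By symmetry we may assume $z_*\le0$. Then $\sa\ge4^{-\tm}$ on $[1/4,1]$.

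\emph{Step 1:} For $0<\nu\le1/(2K)$ define, on $\{\tau=1\}$,
$$
S=\big\{t\in[0,1-\nu]:|\{z_t<1/2\}\cap B_2|\ge\nu\big\}.
$$
For the boundary type, $|S|\ge\nu$ always. For the interior type, $|S|<\nu$ implies that $v=2-4z$ is positive on a subset of $(0,1)\times B_2$ of measure at most $N\nu$. The corresponding function \eqref{eq:H} has $L_{\mu_0}$-norm at most $N$. By Lemma \ref{lem:DG} we can fix $\nu$ so that $z_1\ge1/4$ on $B_1$ whenever $|S|<\nu$, outside an event of probability $\pi$. This gives the second bound in \eqref{eq:alt}. It remains to prove the first bound on $\Omega''=\{\tau=1,|S|\ge\nu\}$.

\emph{Step 2:} For $\ell\ge2$ put
$$
\psi(y)=\frac1\ell\log_+\frac1{2(1-y+e^{-\ell})},\qquad y\le1,
$$
and continue $\psi$ to $y>1$ by its tangent line. Then $\eta=\psi^2$ is an entropy that vanishes on $(-\infty,1/2]$, and $1/2<\psi(1)<1$. Define $\delta\in(0,1/4)$ by $\psi(1-2\delta)=1/2$. On $(1/2+e^{-\ell},1)$ we have $\psi''=\ell|\psi'|^2$, and hence $\eta''\ge\ell|\eta'|^2/2$. Let $Y=\int\eta(z)\zeta_R^2$ and $f=\eta(z\wedge1)\in[0,1]$. For fixed $\ell$, \eqref{eq:excess} gives
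\begin{equation}\label{eq:Yf}
Y\le\int fw+o(1).
\end{equation}
Moreover, \eqref{eq:S} gives
\begin{equation}\label{eq:log}
dY+N^{-1}\ell\int|\nabla f|^2\zeta_R^2\,dt\le(NY+H_t)\,dt+dM,\qquad\int_0^\tau H_t\,dt\le o(1).
\end{equation}
Indeed, by \eqref{eq:zeta} the terms without $W$ contribute at most $NY$ on the set $\{|z|\le2,|x|<R\}$. They contribute $o(1)$ on $\{|z|>2\}$ by \eqref{eq:excess}, and on $\{|x|\ge R\}$ by \eqref{eq:small}. The time integral of the term with $W$ is $o(1)$ by \eqref{eq:small}, \eqref{eq:excess} and H\"older's inequality.

By Lemma \ref{lem:max}, outside an event of probability $\pi$,
$$
\int_0^\tau\!\!\int|\nabla f|^2\zeta_R^2\,dt\le\frac N{\pi\ell}.
$$
Let $\iota\in(0,1)$ and choose $R_0\ge2$ with $\int_{|x|\ge R_0}w\le\iota$. By \eqref{eq:small}, $R\ge R_0$ for large $p$. For $t\in S$ the function $f_t$ vanishes on a subset of $B_{R_0}$ of measure at least $\nu$. Poincar\'e's inequality in $B_{R_0}$ thus shows that on $\Omega''$ there is a $t\in S$ with
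$$
\int_{B_{R_0}}f_tw\le N(\nu,\iota,\pi)\,\ell^{-1/2}.
$$
We take $\ell$ so large that this is at most $\iota$. By \eqref{eq:Yf}, $Y_t\le3\iota$ for large $p$.

\emph{Step 3:} Apply Lemma \ref{lem:max} to \eqref{eq:log} from the stopping time $\tau'=\tau\wedge\inf\{t:Y_t\le3\iota\}$. On $\Omega''$, outside another event of probability $\pi$, we get $Y\le N\iota/\pi$ on $[1-\nu,1]$. Since $\eta\ge1/4$ on $[1-2\delta,\infty)$, the function $v=(z-1+2\delta)/\delta$ then satisfies
$$
|\{v>0\}\cap((1-\nu,1)\times B_2)|\le N\iota/\pi .
$$
We have $v_+\le2+(z-1)_+/\delta$. So the function \eqref{eq:H} has $L_{\mu_0}$-norm at most $N+o(1)$, with $N$ independent of $\delta$. Lemma \ref{lem:DG}, with $s=1-\nu$ and $s'=1-\nu/2$, gives $z_1\le1-\delta$ on $B_1$ outside an event of probability $N\nu^{-3}(\iota/\pi)^\kappa$. This is at most $\pi$ for a suitable $\iota=\iota(\nu,\pi)$.

The total loss is at most $5\pi$. For the boundary type $z_*=0$, so the argument also applies to $-z$.
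\end{proof}

\subsection{Continuity}
The next lemma is the core of the paper. Its point is that $D$ is arbitrary.

\begin{lemma}\label{lem:scales}
Let Assumption \ref{as:2} hold, and let $D\ge1$ and $\eps\in(0,1/2]$. There are $n\ge2$ and $N$ with the following property. Let $0<h\le\eps^n$, $t_0\in[\sqrt h,T]$, and suppose that $x_0\in\D Q$ or $B_{h^{1/8}}(x_0)\subset Q$. Let $\tau$ be a stopping time with values in $[t_0-\sqrt h,t_0]$ such that, with norms taken over $(t_0-\sqrt h,\tau)\times Q$,
\begin{equation}\label{eq:stop}
\|u\|_{L_\infty}\vee\|V^1\|_{L_\mu}\vee\|V^2\|_{L_{2\mu}}\le1/\eps.
\end{equation}
Then
$$
\bP\Big(\tau=t_0,\ \osc_{C_h(t_0,x_0)}u>10\sqrt\eps\Big)\le Nh^D .
$$
If $\varkappa=0$, then $n$ and $N$ depend only on $D$ and the structure. If $\varkappa=1$, they also depend on $\eps$.
\end{lemma}
\begin{proof}
Put $E=d+32D/\kappa$ and $A=d+200E$, and define $p$ by
$$
\eps^p=h^E.
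$$
Since $p\ge nE$, we can make $p$ as large as we wish by the choice of $n$. Let $\varrho\in(0,1/2)$; it will be fixed in Step 3, before $n$. Put
$$
h_j=2h\varrho^{-2j},\qquad s_j=t_0-(h_0+\dots+h_j),\qquad0\le j\le J,
$$
where $J$ is the largest integer with $h_J\le\sqrt h/2$. Then $s_J>t_0-\sqrt h$ and $\varrho^{2J}\le4\varrho^{-2}\sqrt h$. The dilations $w_k=k^{-d}w(\cdot/k)$ satisfy
\begin{equation}\label{eq:w}
\begin{gathered}
w_k\le k^Aw\quad\text{if }k\ge1,\qquad w_k\le k^{-d}w\quad\text{if }k\le1,\\
w_k\le Nk^{A-d}w\quad\text{on }\{|x|\ge1\}.
\end{gathered}
\end{equation}

\emph{Step 1: Rescaling.} Consider pairs $(c,\lambda)$ with $|c|<3/\eps$ and $\eps<\lambda<2/\eps$. If $x_0\in\D Q$, we only allow $c=0$. Put
$$
r_j(c,\lambda)=\big(h_j\fa(|c|+\lambda)\big)^{1/2},\qquad z^{j,c,\lambda}_t(x)=\frac{u_{s_j+h_jt}(x_0+r_j(c,\lambda)x)-c}\lambda,
$$
and $\tau_j=1\wedge((\tau-s_j)/h_j)$. We claim that $(z^{j,c,\lambda},\tau_j)\in\cS(p,\eps)$ with $K_1=N(1+\varkappa\eps^{-2\tm})$, conditionally on any $\mathcal F_{s_j}$-measurable subset of $\{\tau\ge s_j\}$ of positive probability.

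Write $b=\fa(|c|+\lambda)\in[\eps^\tm,N\eps^{-\tm}]$ and $r=r_j(c,\lambda)$. The function $\sa(y)=\fa(c+\lambda y)/b$ has the required form, with $z_*=-c/\lambda$. Change variables in \eqref{eq:energy}, where now $\bar u\le7/\eps$. By \eqref{eq:entropy} the third term of $\mathcal R$ becomes at most
$$
\frac{h_j}{\lambda r}(V^2+\bar u)|\eta'||\zeta||\nabla\zeta|\le\eta|\nabla\zeta|^2+\frac{h_j}{\lambda^2b}(V^2+\bar u)^2\eta''\zeta^2 .
$$
We obtain \eqref{eq:S}, where $W$ is the function
$$
h_j\eps^{-2-\tm}\big(V^1+7/\eps+(V^2+7/\eps)^2\big)I_Q
$$
written in the new variables. Its $L_\mu$-norm is at most $N\eps^{-4-2\tm}h_j^{1-(d+2)/(2\mu)}$. As $h_j\le\eps^{p/(2E)}$, the first bound in \eqref{eq:small} holds for large $p$, uniformly in $\eps\le1/2$. If $x_0\in\D Q$, Assumption \ref{as:2}(iii) shows that we have the boundary type. Otherwise take $R=h^{1/8}/(2r)$, which is at least $h^{-1/10}$ for large $p$. Since $|z|\le\eps^{-4}$, the integral in \eqref{eq:small} is at most $N\eps^{-8p}R^{d-A}\le Nh^{12E}\le\eps^p$. The claim follows. All later constants depend on $\eps$ only through $K_1$.

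On $\{\tau\ge s_j\}$, call $(c,\lambda)$ \emph{$j$-admissible} if $\int|z_0^{j,c,\lambda}|^pw<1$. This inequality by itself forces $|c|<\lambda+1/\eps$. Let $\Theta_j$ be the infimum of $\lambda$ over the $j$-admissible pairs, and put $\Theta_j=0$ on $\{\tau<s_j\}$. Admissibility is an open condition, so rational pairs suffice and $\Theta_j$ is $\mathcal F_{s_j}$-measurable. Taking $c=0$ shows that $\Theta_j\le1/\eps$. We will prove, with $q=p/8$,
\begin{equation}\label{eq:contract}
\E(\Theta_{j-1}^q\,|\,\mathcal F_{s_j})\le\varrho^E\Theta_j^q+\eps^q,\qquad1\le j\le J.
\end{equation}
Fix a rational pair $(c,\lambda)$. In Steps 2 and 3, we condition on an arbitrary event in $\mathcal F_{s_j}$ of positive probability on which this pair is $j$-admissible. It suffices to show that then $\E\Theta_{j-1}^q\le\varrho^E\lambda^q+\eps^q$.

\emph{Step 2: The cost of a step.} Let $\Lambda\ge1$ with $\Lambda\lambda\le1/\eps$, and let $X^\Lambda$ be the process $X$ for $z^{j,c,\Lambda\lambda}$. The ratio $r_j(c,\Lambda\lambda)/r_j(c,\lambda)$ lies in $[1,\Lambda^{\tm/2}]$. By \eqref{eq:w}, for $p\ge A\tm$,
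\begin{equation}\label{eq:enlarge}
X^\Lambda_0\le\Lambda^{-p+A\tm/2}\le\Lambda^{-p/2}.
\end{equation}
Also $\eps^p\le\Lambda^{-p/2}$, because $\Lambda\le\eps^{-2}$. If $\tau_j=1$ and $X_1^\Lambda<\varrho^d$, then $(c,\Lambda\lambda)$ is $(j-1)$-admissible, by \eqref{eq:w} and $r_{j-1}=\varrho r_j$. So \eqref{eq:persist} gives
$$
\bP(\Theta_{j-1}>\Lambda\lambda)\le N\varrho^{-d}\Lambda^{-p/2}.
$$
For $\Lambda\lambda>1/\eps$ the left hand side is zero. Integration yields
\begin{equation}\label{eq:cost}
\E(\Theta_{j-1}/\lambda)^{2q}\le1+N\varrho^{-d}\int_1^\infty y^{-2}\,dy\le N\varrho^{-d},
\end{equation}
with $N$ independent of $p$ and $\varrho$.

\emph{Step 3: The gain of a step.} Let $z=z^{j,c,\lambda}$. Apply Lemma \ref{lem:osc} with $\pi=\varrho^{8E}$, and \eqref{eq:persist} with $\Lambda=\varrho^{-8E}$. For large $p$, outside an event $\mathcal B$ with $\bP(\mathcal B)\le N\varrho^{8E}$, either $\tau_j<1$, in which case $\Theta_{j-1}=0$, or $X_1\le\varrho^{-8E}$ and the conclusion of Lemma \ref{lem:osc} holds. Consider the latter case. Define $\upsilon$ by $e^{-p\upsilon}=\varrho^{16E}$, and take $p$ so large that $10\upsilon\le\delta/2$. For the boundary type put $e_0=0$. For the interior type put $e_0=10\upsilon$ if the first bound in \eqref{eq:alt} holds, and $e_0=-10\upsilon$ otherwise. Then
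\begin{equation}\label{eq:shift}
\begin{aligned}
|z_1+e_0|^p&\le\varrho^{32E}|z_1|^p+(1-\delta/2)^p&&\text{on }B_1,\\
|z_1+e_0|^p&\le\varrho^{-160E}(1+|z_1|^p)&&\text{on }\bR^d.
\end{aligned}
\end{equation}
The second line follows from $|y+e_0|\le e^{10\upsilon}(1\vee|y|)$. The first is clear for the boundary type. If $e_0=10\upsilon$, it holds because $|y+e_0|\le(1-2\upsilon)|y|$ on $[-5,-1/2]$ and $|y+e_0|\le1-\delta/2$ on $[-1/2,1-\delta]$. The case $e_0=-10\upsilon$ is symmetric.

Let $c'=c-e_0\lambda$, and let $\lambda'\in[e^{-\upsilon}\lambda,\lambda]$ with $\lambda'>\eps$. The ratio of $|c'|+\lambda'$ to $|c|+\lambda$ differs from one by at most $11\upsilon$. Hence $k=r_{j-1}(c',\lambda')/r_j(c,\lambda)$ lies in $[\varrho/2,2\varrho]$ for large $p$. By \eqref{eq:w} and \eqref{eq:shift},
$$
\int|z_1+e_0|^pw_k\le N\varrho^{24E-d}+(1-\delta/2)^p+N\varrho^{A-d-168E}<\varrho^{16E}=e^{-p\upsilon},
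$$
if first $\varrho$ is small and then $p$ is large. Thus $(c',\lambda')$ is $(j-1)$-admissible. We have shown that $\Theta_{j-1}\le\eps\vee e^{-\upsilon}\lambda$ outside $\mathcal B$. By \eqref{eq:cost} and the Cauchy--Schwarz inequality,
$$
\E\Theta_{j-1}^q\le\eps^q+\big(\varrho^{2E}+N\varrho^{4E-d/2}\big)\lambda^q\le\eps^q+\varrho^E\lambda^q
$$
for small $\varrho$. We now fix $\varrho$, and then $n$. This proves \eqref{eq:contract}.

\emph{Step 4: Conclusion.} Iterating \eqref{eq:contract} and using $\varrho^{EJ}\le Nh^{E/4}=N\eps^{2q}$, we get
$$
\E\Theta_0^q\le\varrho^{EJ}\eps^{-q}+2\eps^q\le N\eps^q.
$$
Hence $\bP(\Theta_0\ge\eps^{3/4})\le N\eps^{q/4}=Nh^{E/32}$. Split $\{\tau\ge s_0,\Theta_0<\eps^{3/4}\}$ into countably many events in $\mathcal F_{s_0}$, on each of which a fixed pair $(c,\lambda)$ with $\lambda<\eps^{3/4}$ is $0$-admissible. Condition on one of them and take $\Lambda=\eps^{-1/4}$. By \eqref{eq:enlarge}, $X_0^\Lambda\le h^{E/8}$. Both parts of Lemma \ref{lem:Lp}, at the level $h^{E/16}$, show that on $\{\tau=t_0\}$, outside an event of probability $Nh^{\kappa E/16}$,
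$$
|u-c|\le5\Lambda\lambda\le5\sqrt\eps\quad\text{on }(t_0-h,t_0)\times B_{r_0(c,\Lambda\lambda)}(x_0).
$$
Finally, $r_0(c,\Lambda\lambda)\ge(h\eps^\tm)^{1/2}\ge h$ if $n\ge\tm$, and $\kappa E/32\ge D$.
\end{proof}

Let $\varpi_u(h)$ be the essential supremum of $|u_t(x)-u_s(y)|$ over $s,t\in(\rho,T)$ and $x,y\in\bR^d$ with $|t-s|+|x-y|<h$. Put
$$
\Omega_\eps=\big\{\|u\|_{L_\infty((\rho/2,T)\times Q)}\vee\cV\le1/\eps\big\}.
$$

\begin{lemma}\label{lem:modulus}
Let Assumption \ref{as:2} hold and let $0<\eps\le\rho/2$. There are $n\ge2$ and $N$, depending only on the structure and, if $\varkappa=1$, on $\eps$, such that
\begin{equation}\label{eq:modulus}
\bP\big(\Omega_\eps\cap\{\varpi_u(h)>10\sqrt\eps\}\big)\le Nh,\qquad0<h\le\eps^n.
\end{equation}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:scales} with $D=8(d+2)$ and $t_0\in[\rho,T]$. For $\tau$ we take the largest time in $[t_0-\sqrt h,t_0]$ for which \eqref{eq:stop} holds. The norms there are adapted, nondecreasing and left-continuous in the final time, so this is a stopping time. Since $\sqrt h\le\rho/2$, it equals $t_0$ on $\Omega_\eps$.

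If $\operatorname{dist}(x,\D Q)\le h^{1/8}$, then $C_h(t_0,x)\subset C_{2h^{1/8}}(t_0,x_0)$ for some $x_0\in\D Q$. For any other $x$, either $B_{h^{1/8}}(x)\subset Q$ or $u=0$ on $C_h(t_0,x)$. After increasing $n$, we thus have for all $x\in\bR^d$
$$
\bP\Big(\Omega_\eps\cap\Big\{\osc_{C_h(t_0,x)}u>10\sqrt\eps\Big\}\Big)\le Nh^{d+2}.
$$
One can choose $Nh^{-d-1}$ such cylinders so that any two points of $(\rho,T)\times\bR^d$ at distance less than $h/4$, one of them in $Q_T$, lie in a common cylinder. Summing over them gives the claim for $\varpi_u(h/4)$, and we increase $n$ once more.
\end{proof}

We can now prove the main results. A jointly continuous representative of $u$ agrees with $u_t$ for every $t$, because $u$ is continuous in $L_2(Q)$.

\begin{theorem}\label{thm:cont}
Let Assumptions \ref{as:1} and \ref{as:2} hold with $\tm>0$. For all $\pi,\Lambda>0$ there is an $h>0$, depending only on $\pi,\Lambda,\rho$ and the structure, such that
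\begin{equation}\label{eq:cont}
\bP\big(\varpi_u(h)>\pi,\ \cV\le\Lambda\big)\le\pi .
\end{equation}
In particular, almost surely $u$ is continuous on $(0,T]\times\bar Q$ and vanishes on $(0,T]\times\D Q$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sup} we can choose $\eps\le\rho/2$ with $10\sqrt\eps\le\pi$ and $\bP(\{\cV\le\Lambda\}\setminus\Omega_\eps)\le\pi/2$. Then \eqref{eq:modulus} gives \eqref{eq:cont} for small $h$. As $\varpi_u$ is monotone and $\cV<\infty$, it follows that $\varpi_u(0+)=0$ almost surely. So the zero extension of $u$ has a uniformly continuous representative on $(\rho,T)\times\bR^d$. By Assumption \ref{as:2}(iii), it vanishes on $\D Q$.
\end{proof}

\begin{theorem}\label{thm:holder}
Let Assumptions \ref{as:1} and \ref{as:2} hold with $\bar a\equiv0$.
\begin{enumerate}[(i)]
\item If $\tm>0$, $\alpha>0$ and $\tilde\theta>\alpha/\tm$, there are $\gamma>0$ and $N$, depending only on $\alpha,\tilde\theta$ and the structure, such that
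$$
\E\|u\|^\alpha_{C^\gamma([\rho,T]\times\bar Q)}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big).
$$
\item If $\tm=0$ and $0<\alpha<\alpha'$, there are $\gamma>0$, $p<\infty$ and $N$, depending only on $\alpha,\alpha'$ and the structure, such that
$$
\E\|u\|^\alpha_{C^\gamma([\rho,T]\times\bar Q)}\le N\big(\rho^{-\alpha'}+\E\|\xi\|_{L_p}^{\alpha'}+\E\cV^{\alpha'}\big).
$$
\item There is a $\gamma>0$, depending only on the structure, such that almost surely $u\in C^\gamma([\rho,T]\times\bar Q)$ for all $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $q\ge1$, $\iota\in(0,1)$, and let $\Lambda\ge2$ be such that $\{Z\le\Lambda\}$ is not empty. With $n$ from Lemma \ref{lem:modulus}, put
$$
n_1=q+3+\varsigma+\tm,\qquad\eps_j=2^{-j}\Lambda^{-n_1},\qquad h_j=\eps_j^n,\qquad j\ge0.
$$
Then $\eps_0\le\rho/2$ and $1/\eps_0\ge2\Lambda^{1+\iota}\vee\Lambda^{1+\varsigma}$. By Lemmas \ref{lem:sup} and \ref{lem:modulus}, on $\{Z\le\Lambda\}$ and outside an event of probability $N\Lambda^{-q}$,
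$$
\|u\|_{L_\infty((\rho/2,T)\times Q)}\le2\Lambda^{1+\iota},\qquad\varpi_u(h_j)\le10\sqrt{\eps_j}\quad\text{for all }j.
$$
Thus $\varpi_u(h)\le15h^{1/(2n)}$ for $h\le h_0$. For $\gamma=\iota/(nn_1)\le1/(2n)$, the H\"older seminorm is then at most $15+4\Lambda^{1+\iota}h_0^{-\gamma}=15+4\Lambda^{1+2\iota}$. Therefore
\begin{equation}\label{eq:tail}
\bP\big(\|u\|_{C^\gamma([\rho,T]\times\bar Q)}>N\Lambda^{1+2\iota},\ Z\le\Lambda\big)\le N\Lambda^{-q}.
\end{equation}
Parts (i) and (ii) follow from \eqref{eq:moments} with $\iota$ small and $q$ large.

Part (iii) follows from \eqref{eq:tail} with $q=1$ and $\iota=1/2$, provided $Z<\infty$ almost surely. This is automatic if $\tm>0$. If $\tm=0$, it is enough to restart the equation at arbitrarily small times $s$ at which $u_s\in L_p$ almost surely. To find them, suppose that $\xi\in L_{p'}$ almost surely for some $p'\ge2$. Then \eqref{eq:ode} with exponent $p'$, Lemma \ref{lem:max}, \eqref{eq:GN} and monotone convergence give $u_t\in L_{p'\mu'}$ for almost all $(\omega,t)$. We start from $p'=2$ and repeat this finitely many times.
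\end{proof}

\begin{remark}\label{rem:local}
The interior case of Lemma \ref{lem:scales} uses \eqref{eq:energy} only for $\zeta\in C_c^2(B_{h^{1/8}}(x_0))$ and only up to $\tau$. This does not involve the boundary condition, as one sees by applying It\^o's formula after multiplying $u$ by a cut-off function. The interior case therefore applies to bounded local solutions. In particular, the local solutions of $du=\D_i(a^{ij}\D_ju)\,dt+\sigma^{ik}\D_iu\,d\beta^k$ with bounded measurable, uniformly parabolic coefficients, which are locally bounded by \cite[Theorem 2.1]{DGe2}, are almost surely locally H\"older continuous with a deterministic exponent. This includes solutions on the torus at positive times.
\end{remark}

\begin{remark}\label{rem:zero}
Suppose that $\xi\in W^{1,2\mu}_0(Q)$ almost surely, and put $u_t=\xi$ for $t\in[-1,0]$. On this interval \eqref{eq:energy} holds with $V^1=0$ and $V^2=\fa(\xi)^{1/2}|\nabla\xi|$. Hence Theorems \ref{thm:cont} and \ref{thm:holder} hold on $[0,T]\times\bar Q$, with $\|\fa(\xi)^{1/2}\nabla\xi\|_{L_{2\mu}}$ added to $\cV$ and with the power of $\rho$ replaced by $1$.
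\end{remark}

\section{Degenerate Quasilinear SPDE}
We turn to the equation studied in \cite[Section 3]{DG}, which contains \eqref{eq:pmeintro}:
\begin{equation}\label{eq:pme}
\begin{aligned}
du&=\left[\Delta\Phi(u)+\tfrac12\sigma_t^2\Delta u+b^i\D_iu+cu+f\right]dt\\
&\quad+\sigma_t\D_iu\,d\tilde\beta^i_t+\left[\nu^ku+g^k\right]dw^k_t,\qquad u_0=\xi,
\end{aligned}
\end{equation}
with $u=0$ on $\D Q$. The Wiener processes $\tilde\beta^1,\dots,\tilde\beta^d,w^1,w^2,\dots$ are independent. In this section $\tm=m-1$, $V^1=|f|$ and $V^2=|g|_{l_2}$.

\begin{assumption}\label{as:pme}
The domain $Q$ is convex and of class $C^2$, and $m>1$. The function $\Phi\in C^1(\bR)$ satisfies $\Phi(0)=0$ and
$$
K^{-1}|r|^{m-1}\le\Phi'(r)\le K(1+|r|^{m-1}).
$$
The coefficients and free terms are predictable, $b^i=0$ on $\D Q$, and
$$
|\sigma_t|+\|b_t\|_{C^2(\bar Q)}+\|c_t\|_{C^1(\bar Q)}+\|\nu_t\|_{C^1(\bar Q;l_2)}\le K.
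$$
Finally, $\xi$ is $\mathcal F_0$-measurable and $\E\|\xi\|_{H^{-1}}^2+\E\cV^2<\infty$.
\end{assumption}

\subsection{Well-posedness}
We take the following from \cite{DG}. It combines Theorem 3.3 and Lemma 3.5 there with the two approximations in the proofs of Theorems 3.7 and 3.8.

\begin{lemma}\label{lem:approx}
Under Assumption \ref{as:pme}, equation \eqref{eq:pme} has a unique variational solution $u$ among the continuous adapted $H^{-1}$-valued processes in $L_{m+1}(\Omega\times Q_T)$. There are $\theta_n\in(0,1]$, initial conditions $\xi^n\in L_{m+1}(\Omega\times Q)$, and free terms with $|f^n|\le|f|$ and $|g^n|_{l_2}\le|g|_{l_2}$, with the following property. The solutions $u^n$ of \eqref{eq:pme} with these data and with $\Phi(r)+\theta_nr$ in place of $\Phi(r)$ are solutions in the sense of Definition \ref{def:sol}, and $u^n\to u$ in $L_2(\Omega\times(0,T);H^{-1})$.
\end{lemma}

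\subsection{Regularity}

\begin{theorem}\label{thm:pme}
Let Assumption \ref{as:pme} hold, let $u$ solve \eqref{eq:pme}, and let $\alpha>0$, $\tilde\theta>\alpha/(m-1)$ and $0<\rho<1\wedge T$.
\begin{enumerate}[(i)]
\item Almost surely, $u$ is continuous on $(0,T]\times\bar Q$ and vanishes on $(0,T]\times\D Q$. Moreover,
$$
\E\|u\|^\alpha_{L_\infty((\rho,T)\times Q)}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big).
$$
\item Suppose that $\Phi'(r)\le K|r|^{m-1}$. Let $Q'\Subset Q$ be open, or let $\sigma\equiv0$ and $Q'=Q$. Then for some $\gamma>0$
$$
\E\|u\|^\alpha_{C^\gamma([\rho,T]\times\bar Q')}\le N\big(\rho^{-\tilde\theta}+\E\cV^\alpha\big).
$$
\end{enumerate}
The constants $N$ and $\gamma$ depend only on $\alpha,\tilde\theta$, the structure and, in (ii), $Q'$.
\end{theorem}
\begin{proof}
\emph{Step 1:} The equation for $u^n$ has the form \eqref{eq:main} with
$$
a^{ij}=\big(\Phi'(r)+\theta_n+\tfrac12\sigma_t^2\big)\delta_{ij},\qquad F^i=b^ir,\qquad F=(c-\D_ib^i)r+f^n.
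$$
The two kinds of noise are driven by different Wiener processes, so $\sigma^{ik}G^k=0$. After enlarging $K$, Assumptions \ref{as:1} and \ref{as:2} hold uniformly in $n$, with $\theta=\theta_n$, $\bar F^i=F^i$ and $\bar a=a$. If $\sigma\equiv0$ and $\Phi'\le K|r|^{m-1}$, they hold with $\bar a=0$. So Theorems \ref{thm:sup} and \ref{thm:cont} apply to $u^n$ with constants independent of $n$, and in the latter case so does Theorem \ref{thm:holder}(i).

\emph{Step 2:} Let $\Phi'\le K|r|^{m-1}$ and $Q'\Subset Q$, with general $\sigma$. We prove the estimate in (ii) for $u^n$. Put $d_0=\operatorname{dist}(Q',\D Q)/4$ and $D=4d+6$. Let $\eps\le\rho/2$ and $t_0\in[\rho,T]$, and let $h$ be smaller than a sufficiently high power of $\eps$, so that in particular $h^{1/8}\le d_0$. Set
$$
Y^i_t=\int_{t_0-\sqrt h}^t\sigma_s\,d\tilde\beta^i_s,\qquad\tilde u_t(x)=u^n_t(x-Y_t).
$$
Let $\tau$ be as in the proof of Lemma \ref{lem:modulus}, but stopped also when $|Y|$ reaches $d_0$. Apply the It\^o--Wentzell formula for distributions \cite[Theorem 1.1]{K2} to $u^n$ multiplied by a cut-off function. The terms containing $\sigma$ cancel. Up to $\tau$, and at distance greater than $2d_0$ from $\D Q$ in $Q$, the function $\tilde u$ therefore solves the equation for $u^n$ with $\sigma=0$ and with translated coefficients and free terms. By Remark \ref{rem:local}, Lemma \ref{lem:scales} applies to $\tilde u$ with $\varkappa=0$. We use it at the $Nh^{-d}$ points $x_0$ of an $h/4$-net of $\{x\in Q:\operatorname{dist}(x,\D Q)\ge3d_0\}$.

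By the Burkholder--Davis--Gundy inequality, outside an event of probability $Nh^D$ we have $|Y|<d_0$ up to $t_0$, and $|Y_t-Y_{t_0}|\le h/4$ on $[t_0-h^3,t_0]$. For $x\in Q'$, the map $(t,y)\mapsto(t,y+Y_t)$ then sends $C_{h^3}(t_0,x)$ into one of the cylinders $C_h(t_0,x_0)$. Consequently, with $\Omega_\eps$ defined by $u^n$,
$$
\bP\Big(\Omega_\eps\cap\Big\{\osc_{C_{h^3}(t_0,x)}u^n>10\sqrt\eps\Big\}\Big)\le Nh^{3d+6}.
$$
A sum over $Nh^{-3d-3}$ cylinders gives \eqref{eq:modulus} for the modulus of continuity on $(\rho,T)\times Q'$, with constants independent of $\eps$. The proof of Theorem \ref{thm:holder}(i) used only this bound and Lemma \ref{lem:sup}, so it gives (ii) for $u^n$.

\emph{Step 3:} Along a subsequence, $u^n\to u$ in $L_2(0,T;H^{-1})$ almost surely. The supremum norm, the H\"older norm and $\varpi_u(h)$ are lower semicontinuous under this convergence. Indeed, a subsequence along which one of them is bounded is bounded in $L_\infty$ on the relevant set (for $\varpi$, because $u^n$ vanishes outside $Q$). It therefore converges weakly$^*$, and so do the differences $u^n_t(x)-u^n_s(y)$. By Fatou's lemma, the moment bounds and \eqref{eq:cont} pass to $u$. Continuity follows from \eqref{eq:cont} as in Theorem \ref{thm:cont}. The continuous representative agrees with $u_t$ for all $t>0$, since $u$ is continuous in $H^{-1}$.
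\end{proof}

\begin{remark}\label{rem:sharp}
The Dirichlet problem for $\D_tu=\Delta u^m$ has solutions $(t+s)^{-1/(m-1)}\phi(x)$, $s>0$, with $\phi$ positive and bounded; see \cite{Vaz}. For $s=\rho$ small, comparing the times $\rho$ and $2\rho$ shows that the $C^\gamma$-norm on $[\rho,T]\times\bar Q'$ is at least a constant times $\rho^{-\gamma-1/(m-1)}$. Thus Theorem \ref{thm:pme}(ii) fails for every $\tilde\theta\le\alpha/(m-1)$ and every $\gamma>0$. By Step 3 above, the range of $\tilde\theta$ in Theorem \ref{thm:holder}(i) cannot be enlarged either.
\end{remark}

\appendix
\section{}
The following is a variant of \cite[Lemma A.1]{DG}.

\begin{lemma}\label{lem:app}
Let $v\in H^1_0(Q)$, and let $R^i$ and $\nabla_xR^i$ be continuous on $\bar Q\times\bR$. Suppose that $r_*=0$, or that $R^i(x,r)=0$ for $x$ outside a compact subset of $Q$. If $R^i(x,v)\D_iv$ and $\int_{r_*}^v|\D_iR^i(x,r)|\,dr$ are integrable over $Q$, then
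$$
\int_QR^i(x,v)\D_iv\,dx=-\int_Q\int_{r_*}^v\D_iR^i(x,r)\,dr\,dx .
$$
\end{lemma}
\begin{proof}
Let $n>|r_*|$ and $v_n=(-n)\vee v\wedge n$. The functions $P^i(x,y)=\int_{r_*}^yR^i(x,r)\,dr$ are $C^1$ on $\bar Q\times\bR$. They vanish either for $y=0$ or for $x$ near $\D Q$, so $P^i(\cdot,v_n)\in H^1_0(Q)$. Hence $\int_Q\D_i(P^i(x,v_n))\,dx=0$, which is the claim for $v_n$. Dominated convergence gives it for $v$.
\end{proof}

\end{document}
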